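\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\journal{\quad}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\begin{frontmatter}
\title{On the critical case of the Rayleigh--Taylor problem for the incompressible viscous magnetohydrodynamic equations}
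\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Rayleigh--Taylor problem for two incompressible, viscous, non-resistive magnetohydrodynamic fluids in an infinite slab, with a uniform magnetic field in any direction. Without surface tension, the equilibrium is known to be nonlinearly unstable below a critical strength of the vertical field and stable above it, and the critical case was left open. We prove that the critical equilibrium is asymptotically stable, and we find the optimal algebraic rate of decay. With surface tension, we identify the threshold and prove nonlinear instability and stability on its two sides. Finally, we show that stability at the threshold can fail in the presence of surface tension: for a vertical field, equal depths and large surface tension, the critical equilibrium is linearly stable but nonlinearly unstable.
\end{abstract}
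\end{frontmatter}

\section{Introduction}

A heavy fluid resting on a lighter one can lower its potential energy by deforming the interface between them. This is the origin of the Rayleigh--Taylor (R-T) instability \cite{Ch}. In a perfectly conducting fluid such a deformation also bends the magnetic field lines, which costs energy. In this paper we study the competition between the two effects for the nonlinear equations of magnetohydrodynamics (MHD), including the case in which they balance exactly. We begin by stating the problem.

\subsection{Formulation in Eulerian coordinates}
Let $I=(-\ell_-,\ell_+)$ with $\ell_\pm>0$, and let $\Omega=\R^2\times I$. The upper and lower fluids have constant densities $\varrho_+>\varrho_->0$ and viscosities $\mu_\pm>0$. In each fluid the velocity $\mathbf u$, the pressure $\mathbf p$ and the magnetic field $\mathbf b$ satisfy
\begin{gather*}
\varrho(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\dv\mathbf S=-g\varrho e_3,\qquad
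\partial_t\mathbf b+\mathbf u\cdot\nabla\mathbf b=\mathbf b\cdot\nabla\mathbf u,\\
\dv\mathbf u=\dv\mathbf b=0,\qquad
\mathbf S=(\mathbf p+|\mathbf b|^2/2)\II-\mu D\mathbf u-\mathbf b\otimes\mathbf b .
\end{gather*}
Here $D\mathbf u=\nabla\mathbf u+\nabla\mathbf u^T$, $\II$ is the identity matrix, and $\mathbf u=0$ on $\partial\Omega$. The interface moves with the fluids. If $\mathbf n$ is its upward unit normal, then $\mathbf u$ and $\mathbf b\cdot\mathbf n$ are continuous across it and $\mathbf S\mathbf n$ jumps by $\kappa H\mathbf n$, where $\kappa\ge0$ is the surface tension and $H$ is twice the mean curvature. We put
\[
\gamma:=g(\varrho_+-\varrho_-)>0 .
\]

\subsection{Formulation in Lagrangian coordinates}
We use the formulation of \cite{W12,JJW,W19}. Let $I_-=(-\ell_-,0)$, $I_+=(0,\ell_+)$, $\Omega_\pm=\R^2\times I_\pm$ and $\Sigma=\{x_3=0\}$, and let $\jump f=f_+-f_-$ on $\Sigma$. The subscript $\hh$ denotes horizontal components. Write the flow map as $\zeta=x+\eta$, and set
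\[
v=\partial_t\eta,\qquad A=\operatorname{cof}(\II+\nabla\eta),\qquad N=Ae_3=\partial_1\zeta\times\partial_2\zeta .
\]
The operators $\dv_A$ and $D_A$ are obtained from $\dv$ and $D$ by replacing $\nabla$ with $A\nabla$. As in those papers, the initial field is the image of a constant vector $\bar B\in\R^3$ under the initial flow map. The field then equals $\partial_B\zeta$ at all times, where $\partial_B:=\bar B\cdot\nabla$. With a modified pressure $q$ the problem becomes
\begin{equation}\label{NL}
\left\{\begin{array}{ll}
\varrho\partial_tv+\dv_A(q\II-\mu D_Av)=\partial_B^2\eta&\mbox{in }\Omega_\pm,\\[1mm]
\det(\II+\nabla\eta)=1,\quad \dv_Av=0&\mbox{in }\Omega_\pm,\\[1mm]
\jump{q\II-\mu D_Av}N=\bar B_3\jump{\partial_B\eta}+(\gamma\eta_3+\kappa H)N,\quad\jump\eta=0&\mbox{on }\Sigma,\\[1mm]
\eta=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{curv}
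H=|N|^{-3}N\cdot\big(|\partial_1\zeta|^2\partial_2^2\eta-2(\partial_1\zeta\cdot\partial_2\zeta)\partial_1\partial_2\eta+|\partial_2\zeta|^2\partial_1^2\eta\big).
\end{equation}

\subsection{Linearization around the steady state}
The equilibrium is $\eta=0$. We write the linearization with source terms $(r,f,f_\Sigma)$:
\begin{equation}\label{L}
\left\{\begin{array}{l}
\partial_ty=u+r,\qquad \dv y=\dv u=0,\qquad y,u\in H^1_0(\Omega),\\[1mm]
\varrho\partial_tu-\mu\Delta u+\nabla p-\partial_B^2y=f\quad\mbox{in }\Omega_\pm,\\[1mm]
\jump{p\II-\mu Du}e_3-\bar B_3\jump{\partial_By}-(\gamma+\kappa\Delta_\hh)y_3\,e_3=f_\Sigma\quad\mbox{on }\Sigma .
\end{array}\right.
\end{equation}

We now recall the closest earlier results. Without a magnetic field, nonlinear instability of two viscous layers was proved by Pr\"uss and Simonett \cite{PS} and by Wang and Tice \cite{WT}. For the linearized MHD problem with $\kappa=0$, Wang \cite{W12} introduced the critical magnetic number. Jiang, Jiang and Wang \cite{JJW} treated $\ell_\pm=1$, $\kappa\ge0$ and horizontal $\bar B$. They proved linear instability, and showed that nonlinear solutions cannot be bounded for all time by a multiple of the size of their data. For $\kappa=0$, Wang \cite{W19} then proved that \eqref{NL} is unstable if $|\bar B_3|<M_c$ and asymptotically stable if $|\bar B_3|>M_c$, where
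\[
M_c^2=\gamma/(\ell_+^{-1}+\ell_-^{-1}).
\]
He left the case $|\bar B_3|=M_c$ open \cite[Remark 2.3]{W19}. For $\kappa\geq0$ and a horizontally periodic layer, Jiang, Jiang and Zhan \cite{JJZ} proved nonlinear instability whenever the quadratic energy takes a negative value. They also announced stability under the strict opposite condition.

Here we settle Wang's critical case, and we obtain the sharp nonlinear threshold in the infinite slab for all $\bar B$ and $\kappa$. The critical case rests on a simple observation. The profile that determines $M_c$ is piecewise linear, and a divergence-free field that vanishes on the walls can approach it only by forming boundary layers. At horizontal frequency $\xi$ these cost an energy of order $|\xi|^{-1}$, and this weak coercivity is enough to control the nonlinear problem. For $\kappa>0$ the critical state has neutral modes of finite frequency, and we show that it can be nonlinearly unstable.

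Section 2 contains the statements. Section 3 treats the linear equations at a fixed frequency, and Section 4 gives the estimates for \eqref{L}. The nonlinear criterion is proved in Section 5, and the instability at the threshold in Section 6.

\section{Main results}

Let $\hat f(\xi,x_3)$ be the unitary horizontal Fourier transform, and let $\jx=(1+|\xi|^2)^{1/2}$. For functions on $I$ (with $\xi$ fixed) and on $\Omega$ we set, respectively,
\[
\|f\|_j^2=\sum_{i=0}^j\jx^{2(j-i)}\|\partial_3^if\|^2_{L^2(I_-\cup I_+)},\qquad
\|f\|_{j,s}^2=\int_{\R^2}\jx^{2s}\|\hat f(\xi,\cdot)\|_j^2\,\dd\xi .
\]
The second norm defines the space $\HH^{j,s}$. Thus $\HH^{j,0}$ is the piecewise Sobolev space $\bar H^j$, and $s$ counts additional horizontal derivatives. The norm of $H^s(\Sigma)$ is $|\cdot|_s$. Constants in $\lesssim$ and $\simeq$ may depend on the physical parameters and the Sobolev indices, but not on $\xi$ or $t$.

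At a fixed $\xi\ne0$ we read $\nabla$ as $(i\xi,\partial_3)$. Let $V_\xi=\{w\in H^1_0(I;\mathbb C^3):\dv w=0\}$ and
\begin{equation}\label{gc}
\begin{gathered}
\fm(\xi)=\inf\{\|\partial_Bw\|_0^2:\ w\in V_\xi,\ w_3(0)=1\},\\
\gamma_c=\inf_{\xi\ne0}\big(\fm(\xi)+\kappa|\xi|^2\big).
\end{gathered}
\end{equation}
We show in Section 3.2 that
\begin{equation}\label{values}
\gamma_c=\left\{\begin{array}{ll}
0&\mbox{if }\bar B_3=0,\\[1mm]
\bar B_3^2(\ell_+^{-1}+\ell_-^{-1})&\mbox{if }\kappa=0,\\[1mm]
\inf_{k>0}\big(2B^2/\Theta(k)+\kappa k^2\big)&\mbox{if }\bar B=Be_3,\ \ell_\pm=1,
\end{array}\right.
\end{equation}
where $\Theta(k)=1-(2/k)\tanh(k/2)$. The two \emph{stable cases}, with their exponents $\nu$, are
\begin{equation}\label{cases}
\gamma<\gamma_c,\quad\nu:=2;\qquad\qquad \gamma=\gamma_c\ \mbox{ and }\ \kappa=0,\quad\nu:=3 .
\end{equation}

Let $X^s$ be the space of pairs $U=(y,u)$ of divergence-free fields in $H^1_0(\Omega)$ with finite norm $\|U\|_{X^s}=\|y\|_{2,s}+\|u\|_{1,s}+\kappa|y_3|_{s+2}$. Our first result concerns the linearized problem.

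\begin{thm}\label{T1}
For $s\ge0$, problem \eqref{L} without sources defines a semigroup $\mathcal S(t)$ on $X^s$. If $\gamma>\gamma_c$, there is $\Lambda>0$ such that $\|\mathcal S(t)\|\simeq e^{\Lambda t}$. If $\gamma\le\gamma_c$, then $\|\mathcal S(t)\|\lesssim1$. In the stable cases \eqref{cases},
\begin{equation}\label{lindecay}
\|\mathcal S(t)U\|_{X^{s'}}\lesssim(1+t)^{-(s-s')/\nu}\|U\|_{X^s},\qquad0\le s'\le s .
\end{equation}
\end{thm}

\begin{definition}
Let $s\ge2$ and $\MM_s=\|\eta\|_{2,s}+\|v\|_{1,s}+\kappa|H|_s$. A pair $(\eta,v)$ in $H^1_0(\Omega)$ is \emph{admissible} if $\MM_s<\infty$, $\det(\II+\nabla\eta)=1$ and $\dv_Av=0$. A \emph{solution} on $[0,T]$ satisfies \eqref{NL} almost everywhere, with
\begin{gather*}
\eta\in H^1(0,T;\HH^{2,s}\cap H^1_0)\cap H^2(0,T;\HH^{0,s}),\\
\nabla q\in L^2(0,T;\HH^{0,s}),\qquad\kappa H\in C([0,T];H^s(\Sigma)).
\end{gather*}
We write $\MM_s(t)$ for its size at time $t$. The pressure is understood up to a function of time.
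\end{definition}

\begin{thm}\label{T2}
Let $\bar B\in\R^3$ and $\kappa\ge0$.
\begin{enumerate}[(1)]
\item Let $\gamma>\gamma_c$ and $s\ge2$. There are $\varepsilon_0,C>0$ such that, for every integer $n\ge1$, problem \eqref{NL} has a solution on $[0,n]$ with
\[
\MM_s(0)\le Ce^{-\Lambda n},\qquad|\eta_3(n)|_0\ge\varepsilon_0,\qquad\|v(n)\|_{L^2(\Omega)}\ge\varepsilon_0 .
\]
As $n\to\infty$, the data are $O(e^{-\Lambda n})$ in every $\bar H^j$.
\item In the stable cases \eqref{cases}, let $s>2+\nu$. There are $\delta,C>0$ such that all admissible data with $\MM_s(0)\le\delta$ have a unique global solution, and
\begin{equation}\label{decay}
\MM_s(t)+(1+t)^{(s-2)/\nu}\MM_2(t)\le C\MM_s(0),\qquad t\ge0 .
\end{equation}
\item If $\gamma=\gamma_c$ and $\kappa=0$, the exponent $(s-2)/3$ in \eqref{decay} cannot be increased.
\end{enumerate}
In particular, for $\kappa=0$ the equilibrium is nonlinearly stable if and only if $|\bar B_3|\ge M_c$.
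\end{thm}

\begin{rem}
For $\kappa=0$ and $\gamma\ne\gamma_c$ the dichotomy is due to Wang \cite{W19}. He works with isotropic norms of high order, so his data satisfy compatibility conditions and his estimates control more vertical derivatives than ours. Part (1) covers every horizontal field and every $\kappa\ge0$, which is the setting of \cite[Theorem 2.2]{JJW}, and gives a departure of fixed size in $L^2$. For $\bar B=Be_3$, $\ell_\pm=1$ and $\kappa>0$, it is remarked in \cite{JJW} that instability holds for small $|B|$. By \eqref{values} the exact threshold is
\[
B^2=\tfrac12\sup_{k>0}\,(\gamma-\kappa k^2)\,\Theta(k).
\]
\end{rem}

Theorems \ref{T1} and \ref{T2} suggest that linear and nonlinear stability are equivalent for every $\kappa$. This is false.

\begin{thm}\label{T3}
There is an absolute constant $\kappa_*$ with the following property. Let $\ell_\pm=1$, $\bar B=Be_3\ne0$, $\kappa\ge\kappa_*B^2$ and $\gamma=\gamma_c$. Then there is $\varepsilon_0>0$ such that, for all $s\ge30$ and $\delta>0$, there are admissible data $(\eta_0,0)$ with $\MM_s(0)\le\delta$ whose solution (of index $30$) satisfies $\MM_{30}(t)\ge\varepsilon_0$ at some finite time.
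\end{thm}

\begin{rem}
The only parameters not decided here are those with $\kappa>0$ and $\gamma=\gamma_c$ that lie outside Theorem \ref{T3}. The index $30$ has not been optimized.
\end{rem}

Several ideas in the proofs are borrowed. The variational description of the growth rate follows Guo and Tice \cite{GT1}. Testing with the displacement, and estimating $\mu v+\bar B_3^2\eta$ in each layer, are taken from \cite{W19}. Treating the curvature through its time derivative goes back to Solonnikov \cite{So}. Section 5 uses discrete-time forms of the two-tier method of \cite{GT2} and the bootstrap of \cite{GS}. Section 6 is a negative energy argument in the spirit of Levine \cite{Le}, with data that resemble the radial spots of pattern formation theory \cite{LS}.

\section{The linearized equations at a fixed frequency}

Fix $\xi\ne0$. A prime denotes $\partial_3$, and $(\cdot,\cdot)$ is the product of $L^2(I)$. On $H^1_0(I;\mathbb C^3)$ define
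\[
\fa(w,\phi)=\tfrac12(\mu Dw,D\phi),\qquad
\fb(w,\phi)=(\partial_Bw,\partial_B\phi)+(\kappa|\xi|^2-\gamma)w_3(0)\overline{\phi_3(0)} .
\]
We write $\fa(w)=\fa(w,w)$ and $\fb(w)=\fb(w,w)$. The inequalities of Korn, Poincar\'e and Agmon give
\begin{equation}\label{basic}
\fa(w)\simeq\|w\|_1^2,\qquad\sup_{I_\pm}|f|^2\lesssim\|f\|_0\|f\|_1\le\jx^{-1}\|f\|_1^2 .
\end{equation}
All constructions below are measurable in $\xi$ and are conjugated under $\xi\mapsto-\xi$. They therefore define operators on real fields.

\subsection{The Stokes system and the divergence}
The map $\dv:H^1_0\to L^2$ is onto, since $\xi\ne0$. Hence a bounded antilinear functional that vanishes on $V_\xi$ has the form $(p,\dv\phi)$ with $p\in L^2(I)$. All pressures below are obtained in this way. For an interval $J$, let $\chi_J\in C_c^\infty(J)$ be a rescaled copy of a fixed bump function, with integral one.

\begin{lem}\label{stokes}
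Let $w\in H^1(I_\pm)$ and $p\in L^2(I_\pm)$ satisfy $-w''+\nabla p=F$ and $\dv w=d$ in $I_\pm$. Then
\[
\|w''\|_0+\|\nabla p\|_0\lesssim\|F\|_0+\jx\|w\|_1+\|d\|_1 .
\]
\end{lem}
\begin{proof}
The identities $w_3''=d'-i\xi\cdot w_\hh'$ and $p'=F_3+w_3''$ bound $w_3''$ and $p'$. Divide $I_\pm$ into intervals $J$ of length $\simeq\jx^{-1}$, and put $p_J=\int p\chi_J$. Testing the horizontal equations with $\chi_J$ gives
\[
|\xi||J|^{1/2}|p_J|\lesssim\|F\|_{L^2(J)}+\jx\|w'\|_{L^2(J)} .
\]
Also $|\xi|\|p-p_J\|_{L^2(J)}\lesssim\|p'\|_{L^2(J)}$. Summing the squares bounds $\xi p$, and the equation then bounds $w_\hh''$.
\end{proof}

For $G\in L^2(I;\mathbb C^3)$ with $G_3\in H^1_0(I)$, let $\KK G$ minimize $\|\nabla w\|_0$ among all $w\in H^1_0$ with $\dv w=\dv G$. The map $\KK$ is linear, and $\KK G$ depends only on $\dv G$.

\begin{lem}\label{K}
We have $\|\KK G\|_0\lesssim\|G\|_0$, and $\|\KK G\|_j\lesssim\|G\|_0+\|\dv G\|_{j-1}$ for $j\ge1$.
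\end{lem}
\begin{proof}
Put $d=\dv G$. Divide $I$ into intervals $J$ of length $\simeq\jx^{-1}$, taking $J=I$ if $|\xi|\le1$. On $J$ let $w_\hh=-i\xi|\xi|^{-2}\chi_J\int_Jd$, and let $w_3$ be the primitive of $d-\chi_J\int_Jd$ that vanishes at both ends. This competitor proves the case $j=1$. For $|\xi|\le1$ one uses here that $\int_Id=i\xi\cdot\int_IG_\hh$.

The minimizer $w=\KK G$ is orthogonal to $V_\xi$ in the Dirichlet product, so $-\Delta w+\nabla p=0$ for some $p$. Lemma \ref{stokes}, applied successively to $w,w',\dots$, gives the cases $j\ge2$.

Finally, solve $-\Delta z+\nabla\pi=w$ in $I$ with $z\in V_\xi$. Then $\jx\|z\|_1\lesssim\|w\|_0$, and the proof of Lemma \ref{stokes} on $I$ gives $\pi\in H^1(I)$ and $\|\nabla\pi\|_0\lesssim\|w\|_0$. Hence $\|w\|_0^2=-(\pi,\dv G)=(\nabla\pi,G)\lesssim\|w\|_0\|G\|_0$.
\end{proof}

For $\psi\in H^2_0(I)$ we put $w_\xi[\psi]=(i\xi|\xi|^{-2}\psi',\psi)\in V_\xi$. Fix a real $\chi_0\in C_c^\infty(I)$ equal to $1$ near $0$. Let $\mathsf E_\xi=w_\xi[\chi_0(|\xi|\,\cdot)]$ for $|\xi|\ge1$, and $\mathsf E_\xi=0$ for $|\xi|<1$. Then
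\begin{equation}\label{E}
\mathsf E_\xi(0)=e_3\quad(|\xi|\ge1),\qquad\|\mathsf E_\xi\|_j\lesssim\jx^{j-1/2}.
\end{equation}
The corresponding multiplier $\mathsf E$ maps $H^{s+3/2}(\Sigma)$ to divergence-free fields in $\HH^{2,s}\cap H^1_0$.

\subsection{The critical number}
If $\bar B_3=0$, then $\fm(\xi)=0$ for $\xi\perp\bar B_\hh$, so $\gamma_c=0$. Now let $\bar B_3\ne0$ and $\gamma_0=\bar B_3^2(\ell_+^{-1}+\ell_-^{-1})$. The next proposition gives the second line of \eqref{values}, together with the remainder needed in the critical case.

\begin{pro}\label{layer}
There are $c,C>0$ such that $\fm(\xi)\ge\gamma_0+c\jx^{-1}$ for all $\xi\neq0$, and $\fm(\xi)\le\gamma_0+C|\xi|^{-1}$ for all $\xi\perp\bar B_\hh$ with $|\xi|\ge1$. In the stable cases \eqref{cases},
\begin{equation}\label{coercive}
\fb(w)\gtrsim\jx^{-\nu}\|w\|_1^2\qquad\mbox{for all }w\in V_\xi .
\end{equation}
\end{pro}
\begin{proof}
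Let $w\in V_\xi$ with $w_3(0)=1$, and put $z=\exp(ix_3\bar B_\hh\cdot\xi/\bar B_3)w$. Then $|\partial_Bw|=|\bar B_3z'|$, and $\dv w=0$ implies $|z_3'|\le C_0\jx|z|$. Let $\psi_*\in H^1_0(I)$ be affine on $I_\pm$ with $\psi_*(0)=1$, and write $z=\psi_*e_3+\tilde z$. Since $\tilde z_3(0)=0$,
\[
\|\partial_Bw\|_0^2=\gamma_0+\bar B_3^2\|\tilde z'\|_0^2 .
\]
For $0<\delta<\ell_+$ we have $|\tilde z|\le\delta^{1/2}\|\tilde z'\|_0$ on $[\ell_+-\delta,\ell_+]$. Integrating $z_3'$ over this interval gives
\[
\frac\delta{\ell_+}-\delta^{1/2}\|\tilde z'\|_0\le|z_3(\ell_+-\delta)|\le C_0\jx\delta\Big(\frac\delta{\ell_+}+\delta^{1/2}\|\tilde z'\|_0\Big).
\]
Choose $\delta\simeq\jx^{-1}$ with $C_0\jx\delta\le1/2$. Then $\|\tilde z'\|_0^2\gtrsim\delta$, which is the lower bound.

For the upper bound, round off $\psi_*$ within distance $O(|\xi|^{-1})$ of $-\ell_-$, $0$ and $\ell_+$. This gives a smooth $\psi\in H^2_0(I)$ with $\psi(0)=1$ and $|\psi^{(j)}|\lesssim|\xi|^{j-1}$ for $j=1,2,3$. For $\xi\perp\bar B_\hh$ the field $w=w_\xi[\psi]$ satisfies
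\begin{equation}\label{trial}
\begin{gathered}
\|\partial_Bw\|_0^2=\bar B_3^2\big(\|\psi'\|_0^2+|\xi|^{-2}\|\psi''\|_0^2\big)\le\gamma_0+C|\xi|^{-1},\\
\|w\|_1\simeq|\xi|,\qquad\|w\|_2\simeq|\xi|^2 .
\end{gathered}
\end{equation}

If $\gamma<\gamma_c$, then \eqref{gc} gives $\fb(w)\ge(1-\gamma/\gamma_c)\|\partial_Bw\|_0^2$ on $V_\xi$. If $\kappa=0$ and $\gamma=\gamma_0$, then
\[
\fb(w)\ge(1-\gamma_0/\fm(\xi))\|\partial_Bw\|_0^2\gtrsim\jx^{-1}\|\partial_Bw\|_0^2 .
\]
Poincar\'e's inequality for $z$ gives $\|w\|_1\lesssim\jx\|\partial_Bw\|_0$, and \eqref{coercive} follows.
\end{proof}

Let now $\bar B=Be_3\neq0$, $\ell_\pm=1$ and $k=|\xi|$. The component of $w_\hh$ orthogonal to $\xi$ can only increase $\|w'\|_0$. So the minimizer in \eqref{gc} is $w_\xi[\psi_k]$, where $\psi_k$ minimizes $\|\psi'\|_0^2+k^{-2}\|\psi''\|_0^2$ in $H^2_0(I)$ subject to $\psi(0)=1$. By uniqueness, $\psi_k$ is real and even. Thus $-\psi_k'$ minimizes $\int_0^1(f^2+k^{-2}f'^2)$ over $f\in H^1_0(0,1)$ with $\int_0^1f=1$. The Euler--Lagrange equation says that $f-k^{-2}f''$ is constant, whence
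\begin{equation}\label{explicit}
\psi_k'=\frac1{\Theta(k)}\Big(\frac{\cosh k(x_3-\frac12)}{\cosh(k/2)}-1\Big)\ \mbox{ on }(0,1),\qquad\fm(\xi)=\frac{2B^2}{\Theta(k)} .
\end{equation}
This completes the proof of \eqref{values}. Solving the same equation by a sine series gives
\begin{equation}\label{series}
\Theta(k)=\sum_{n\ \rm odd}\frac8{n^2\pi^2}\,\frac{k^2}{k^2+n^2\pi^2}.
\end{equation}

\subsection{Growing modes and Fourier synthesis}
We return to general parameters. Put $\fb_\lambda(w,\phi)=\fb(w,\phi)+\lambda\fa(w,\phi)+\lambda^2(\varrho w,\phi)$. For $\lambda>0$ the form $\fb_\lambda(w)+\gamma|w_3(0)|^2$ is coercive. Hence $\fb_\lambda$ has a unique minimizer on $\{w\in V_\xi:w_3(0)=1\}$. The minimizer and the minimum are continuous in $(\lambda,\xi)$, as one sees by parametrizing $V_\xi$ by $w_3$ and the component of $w_\hh$ orthogonal to $\xi$. As $\lambda$ runs over $(0,\infty)$, the minimum increases strictly from $\fm(\xi)+\kappa|\xi|^2-\gamma$ to $\infty$. It therefore has a unique, continuous zero $\lambda(\xi)$ on the open symmetric set
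\[
\mathbb A=\{\xi\ne0:\fm(\xi)+\kappa|\xi|^2<\gamma\},
\]
which is nonempty exactly when $\gamma>\gamma_c$.

Let $w^\xi$ be the minimizer for $\lambda=\lambda(\xi)$. Since $\fb_\lambda\ge0$ on $V_\xi$ and $\fb_\lambda(w^\xi)=0$, we have $\fb_\lambda(w^\xi,\phi)=0$ for all $\phi\in V_\xi$. So $e^{\lambda t}(w^\xi,\lambda w^\xi)$ solves \eqref{L} without sources at the frequency $\xi$; see \eqref{weak} below. Moreover $\lambda\fa(w^\xi)\le\gamma$, so \eqref{basic} gives $\lambda(\xi)\lesssim\jx^{-1}$. We define $\Lambda=\sup_{\mathbb A}\lambda$, with $\Lambda=0$ if $\mathbb A$ is empty. In all cases
\begin{equation}\label{bLambda}
\fb_\Lambda\ge0\ \mbox{ on every }V_\xi,\qquad\Lambda+\bar B_3^2>0 .
\end{equation}

Suppose that $\Lambda>0$. Where $\lambda(\xi)\ge\Lambda/2$, both $|\xi|$ and $\|w^\xi\|_1$ are bounded. There $\|w^\xi\|_0\gtrsim1$ by \eqref{basic}, and $\|w^\xi\|_j\lesssim1$ for each $j$ by Lemma \ref{stokes} applied to $(\mu\lambda+\bar B_3^2)w^\xi$ and its derivatives. For $n\ge1$, choose a real even $f_n$ of unit $L^2$ norm, supported where $\lambda(\xi)>\Lambda-\Lambda/(2n)$. Define $\hat U^n=f_n(\xi)(w^\xi,\lambda(\xi)w^\xi)$. Then $U^n$ is bounded in every $X^s$ and every $\bar H^j$, uniformly in $n$. The linear solution $(y,u)$ with data $U^n$ satisfies
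\begin{equation}\label{packet}
|y_3(t)|_0\gtrsim e^{\Lambda t},\qquad\|u(t)\|_{0,0}\gtrsim e^{\Lambda t},\qquad0\le t\le n .
\end{equation}

\section{Estimates for the linearized problem}

\subsection{Existence and uniqueness}
Norms in time are taken over $(0,1)$, and we abbreviate $L^2(0,1;Z)$ to $L^2Z$. Put
\[
\mathbb V^s=L^2\HH^{2,s}\cap H^1\HH^{0,s},\qquad\mathbb T^s=L^2H^{s+1/2}(\Sigma)\cap H^{1/4}H^s(\Sigma).
\]
We use the parabolic trace theorem \cite[Chapter 4]{LM} in each layer: $\mathbb V^s$ embeds in $C([0,1];\HH^{1,s})$, and $u\mapsto\nabla u_\pm|_\Sigma$ is bounded from $\mathbb V^s$ to $\mathbb T^s$. Let $\mathbb F^s$ be the space of triples $(r,f,f_\Sigma)\in L^2(\HH^{2,s}\cap H^1_0)\times L^2\HH^{0,s}\times\mathbb T^s$ with $\dv r=0$.

\begin{pro}\label{maxreg}
For $U_0\in X^s$ and $(r,f,f_\Sigma)\in\mathbb F^s$, problem \eqref{L} has a unique solution with $(y,u)(0)=U_0$ and
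\begin{multline*}
\|y\|_{H^1\HH^{2,s}}+\|u\|_{\mathbb V^s}+\|\nabla p\|_{L^2\HH^{0,s}}+\|(y,u)\|_{C([0,1];X^s)}\\
\lesssim\|U_0\|_{X^s}+\|(r,f,f_\Sigma)\|_{\mathbb F^s}.
\end{multline*}
Uniqueness holds among solutions for which the first three norms are finite.
\end{pro}
\begin{proof}
We work at a fixed $\xi$ and integrate the resulting bounds. The weak form of \eqref{L} is $\partial_ty=u+r$ together with
\begin{equation}\label{weak}
(\varrho\partial_tu,\phi)+\fa(u,\phi)+\fb(y,\phi)=(f,\phi)+f_\Sigma\cdot\overline{\phi(0)},\qquad\phi\in V_\xi .
\end{equation}
For fields that are piecewise $H^2$ it is equivalent to \eqref{L}. Uniqueness follows from the choice $\phi=u$ and Gronwall's inequality for $(\varrho u,u)+\|y\|_1^2$.

(i) \emph{Zero initial data.} Extend the sources by zero in time, which is a bounded operation in $H^{1/4}$. Take the Laplace transform with $\operatorname{Re}\lambda\ge\lambda_0\ge1$, keeping the same letters, so that $\lambda y=u+r$. Let $\fb^0$ be $\fb$ without its $\kappa$ term. Then $|\fb^0(w,\phi)|\lesssim\|w\|_1\|\phi\|_1$. If $\lambda_0$ is large, the real part of $\lambda(\varrho u,u)+\fa(u)+\lambda^{-1}\fb(u)$ is at least $\fa(u)/2$. So the transformed problem has a unique solution, and it is holomorphic in $\lambda$. Put $K^2=|\lambda|+\jx^2$, $\sigma=y_3(0)$ and
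\[
\mathcal D=\|r\|_2+\|f\|_0+K^{1/2}|f_\Sigma|,\qquad\mathcal U=K\|u\|_1+K^2\|u\|_0 .
\]
We first note that
\begin{equation}\label{sigma}
\jx\|y\|_1+\jx^{3/2}|\lambda\sigma|+\kappa\jx^{5/2}|\sigma|\lesssim\mathcal U+\mathcal D .
\end{equation}
The first two terms are bounded by $\lambda y=u+r$ and \eqref{basic}. So is the third if $|\xi|<1$. For $|\xi|\ge1$ take $\phi=\mathsf E_\xi$. By \eqref{E},
\[
\kappa|\xi|^2|\sigma|\lesssim|\xi|^{-1/2}(|\lambda|\|u\|_0+\|f\|_0)+|\xi|^{1/2}(\|u\|_1+\|y\|_1)+|f_\Sigma|,
\]
and \eqref{sigma} follows.

Next take $\phi=u$ and use $u_3(0)=\lambda\sigma-r_3(0)$. This gives
\begin{gather}
\lambda(\varrho u,u)+\fa(u)+\lambda^{-1}\fb^0(u)+\kappa|\xi|^2\bar\lambda|\sigma|^2=\mathcal R,\label{res}\\
\mathcal R:=(f,u)+f_\Sigma\cdot\overline{u(0)}-\lambda^{-1}\fb^0(r,u)+\kappa|\xi|^2\sigma\overline{r_3(0)} .\nonumber
\end{gather}
We have $|u(0)|\lesssim K^{-3/2}\mathcal U$, $|r_3(0)|\lesssim\jx^{-3/2}\mathcal D$ and $K/|\lambda|\lesssim\jx$. With \eqref{sigma} these give $K^2|\mathcal R|\lesssim\mathcal D(\mathcal U+\mathcal D)$. The real part of \eqref{res} gives $\|u\|_1^2\lesssim|\mathcal R|$. If $|\lambda|\le\jx^2$, then $|\lambda|\|u\|_0^2\le\|u\|_1^2$. Otherwise $K^2\le2|\lambda|$, and \eqref{res} and \eqref{basic} give
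\[
K^2|\lambda|\|u\|_0^2\lesssim K^2|\mathcal R|+|\xi|^2|\lambda\sigma|^2\lesssim K^2|\mathcal R|+\jx\|u\|_1^2+\mathcal D^2 .
\]
In both cases $\mathcal U^2\lesssim\mathcal D(\mathcal U+\mathcal D)$, so $\mathcal U\lesssim\mathcal D$.

Now apply Lemma \ref{stokes} to $\mu u+\bar B_3^2y=(\mu+\bar B_3^2/\lambda)u+\bar B_3^2r/\lambda$, with
\[
F=f-\lambda\varrho u-\mu|\xi|^2u+(\partial_B^2-\bar B_3^2\partial_3^2)y .
\]
Since $|\mu+\bar B_3^2/\lambda|\ge\mu$, we arrive at
\[
|\lambda|\|u\|_0+\|u\|_2+|\lambda|\|y\|_2+\|\nabla p\|_0+\kappa\jx^{5/2}|\sigma|\lesssim\mathcal D .
\]
The Paley--Wiener and Plancherel theorems give a solution that vanishes for $t\le0$ and satisfies the first three bounds. The fourth follows from the trace theorem and from
\[
\kappa y_3|_\Sigma\in L^2H^{s+5/2}\cap H^1H^{s+3/2}\subset C([0,1];H^{s+2}).
\]

(ii) \emph{General data $U_0=(y_0,u_0)$.} Let $u^*$ solve $(\varrho\partial_tu^*,\phi)+\fa(u^*,\phi)=0$ on $V_\xi$ with $u^*(0)=u_0$. Testing with $u^*$ and $\partial_tu^*$, and using Lemma \ref{stokes}, we get $\|u^*\|_{\mathbb V^s}\lesssim\|u_0\|_{1,s}$. Put $y^*=y_0$ if $\kappa=0$, and
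\[
y^*=y_0-(1-e^{-t\jx})\,y_{0,3}(0)\,\mathsf E_\xi\qquad\mbox{if }\kappa>0 .
\]
In the latter case $y_3^*(0)=e^{-t\jx}y_{0,3}(0)$ for $|\xi|\ge1$. We have $\|e^{-t\jx}\|_{H^\theta(0,1)}\lesssim\jx^{\theta-1/2}$ for $0\le\theta\le1$. With \eqref{E} this gives
\[
\|y^*\|_{H^1\HH^{2,s}}+\kappa\|\Delta_\hh y_3^*\|_{\mathbb T^s}\lesssim\|U_0\|_{X^s}.
\]
Subtracting $(y^*,u^*)$ adds to the sources the triple
\[
\big(u^*-\partial_ty^*,\ \partial_B^2y^*,\ \bar B_3\jump{\partial_By^*}+(\gamma+\kappa\Delta_\hh)y_3^*e_3\big)\in\mathbb F^s,
\]
and reduces the problem to (i).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Proposition \ref{maxreg} defines $\mathcal S(t)$. Fix $\xi$, and put $z=e^{-\Lambda t}y$ and $\fa_\Lambda(w,\phi)=\fa(w,\phi)+2\Lambda(\varrho w,\phi)$. Then
\[
(\varrho z_{tt},\phi)+\fa_\Lambda(z_t,\phi)+\fb_\Lambda(z,\phi)=0,\qquad\phi\in V_\xi .
\]
Testing with $z_t$, $z$ and $z_{tt}$, the last after mollification in time, gives
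\begin{align*}
F_1&:=(\varrho z_t,z_t)+\fb_\Lambda(z),&\dot F_1&=-2\fa_\Lambda(z_t),\\
F_2&:=\fa_\Lambda(z)+2\operatorname{Re}(\varrho z_t,z),&\dot F_2&=2(\varrho z_t,z_t)-2\fb_\Lambda(z),\\
F_3&:=\fa_\Lambda(z_t)+2\operatorname{Re}\fb_\Lambda(z,z_t),&\dot F_3&=2\fb_\Lambda(z_t)-2(\varrho z_{tt},z_{tt}).
\end{align*}
By \eqref{basic} and \eqref{bLambda}, $0\le\fb_\Lambda(w)\lesssim\jx\|w\|_1^2$ on $V_\xi$. In particular $2|\fb_\Lambda(z,z_t)|\le\frac12\fa_\Lambda(z_t)+C\jx\fb_\Lambda(z)$. For a large constant $M$, the functional $\mathcal F=\jx^2(MF_1+F_2)+F_3$ therefore satisfies
\begin{gather*}
\mathcal F\simeq\jx^2\big(\|z\|_1^2+\fb_\Lambda(z)\big)+\|z_t\|_1^2\simeq\jx^2\|z\|_1^2+\kappa\jx^4|z_3(0)|^2+\|z_t\|_1^2,\\
\dot{\mathcal F}+2c\,\mathcal G\le0,\qquad\mathcal G:=\jx^2\big(\|z_t\|_1^2+\fb_\Lambda(z)\big)+\|z_{tt}\|_0^2 .
\end{gather*}
In the stable cases $\mathcal G\gtrsim\jx^{-\nu}\mathcal F$ by \eqref{coercive}, and we put $\epsilon=c_1\jx^{-\nu}$ with $c_1>0$ small. Otherwise we put $\epsilon=0$. Then
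\begin{equation}\label{FG}
e^{\epsilon t}\mathcal F(t)+c\int_0^te^{\epsilon\tau}\mathcal G(\tau)\,\dd\tau\le\mathcal F(0).
\end{equation}

It remains to bound $z''$. Lemma \ref{stokes} gives
\[
\|\mu z_t''+(\mu\Lambda+\bar B_3^2)z''\|_0^2\lesssim\mathcal F+\mathcal G .
\]
Since $\mu\Lambda+\bar B_3^2>0$, it follows that $\frac{\dd}{\dd t}\|z''\|_0^2+c_2\|z''\|_0^2\lesssim\mathcal F+\mathcal G$ for some $c_2>0$. Taking $c_1\le c_2/2$ and using \eqref{FG}, we obtain
\[
(\mathcal F+\|z''\|_0^2)(t)\lesssim e^{-\epsilon t}(\mathcal F+\|z''\|_0^2)(0).
\]
Multiplying by $\jx^{2s}$ and integrating in $\xi$ gives $\|\mathcal S(t)\|\lesssim e^{\Lambda t}$. In the stable cases, $e^{-\epsilon t}\lesssim\jx^{2(s-s')}(1+t)^{-2(s-s')/\nu}$ gives \eqref{lindecay}. The lower bound for $\Lambda>0$ follows from \eqref{packet}.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{Reformulation}
We change the unknowns so that the constraints and the leading part of the curvature become linear. Let
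\[
G(\eta)=\int_0^1\big(\II-\operatorname{cof}(\II+\tau\nabla\eta)\big)^T\eta\,\dd\tau=G^{(2)}(\eta)+G^{(3)}(\eta),
\]
where $G^{(j)}$ is homogeneous of degree $j$. We write $\dd G$ for the derivative of $G$. Piola's identity gives
\begin{equation}\label{piola}
\begin{gathered}
\dv G(\eta)=\dv\eta+1-\det(\II+\nabla\eta),\\
\dv\big(\dd G(\eta)v\big)=(\II-A):\nabla v=\dv\big((\II-A^T)v\big).
\end{gathered}
\end{equation}
The third components of $G(\eta)$ and $(\II-A^T)v$ contain no vertical derivatives. They are continuous across $\Sigma$ and vanish on $\partial\Omega$, so we may define
\[
W^0=\KK G(\eta),\qquad Z=\KK\big((\II-A^T)v\big).
\]
By \eqref{piola}, $\partial_tW^0=Z$ whenever $v=\partial_t\eta$. Let $\Pi$ be the Fourier projection to $|\xi|<1$. If $\kappa=0$, put $\mathcal C=R=0$. If $\kappa>0$, put
\[
\mathcal C=H-\Delta_\hh(\eta_3-W_3^0)|_\Sigma,\qquad R=\Delta_\hh^{-1}(1-\Pi)\mathcal C .
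\]
With $W=W^0-\mathsf ER$, the new unknowns are
\begin{equation}\label{chart}
U=(y,u):=(\eta-W,\ v-Z).
\end{equation}
The two constraints in \eqref{NL} are equivalent to $\dv y=\dv u=0$. Moreover
\begin{equation}\label{Hy}
\kappa\Delta_\hh y_3=\kappa H-\kappa\Pi\mathcal C\quad\mbox{on }\Sigma .
\end{equation}

Put $\mathsf T=\jump{\mu D_Av}N+\bar B_3\jump{\partial_B\eta}$. For small $\eta$ we have $N_3\ne0$, and the stress condition in \eqref{NL} is equivalent to
\[
(\jump q-\gamma\eta_3-\kappa H)e_3=\mathsf T-(\mathsf T_3/N_3)(N-e_3).
\]
Consequently \eqref{NL} is equivalent to \eqref{L} for $(y,u,q)$ with the sources
\begin{equation}\label{sources}
\begin{aligned}
r={}&\mathsf E\,\partial_tR,\\
f={}&(\II-A)\nabla q+\mu(\dv_AD_Av-\dv Dv)\\
&-\varrho\partial_tZ+\mu\dv DZ+\partial_B^2W,\\
f_\Sigma={}&\jump{\mu D_Av}N-\jump{\mu Dv}e_3-(\mathsf T_3/N_3)(N-e_3)\\
&+\jump{\mu DZ}e_3+\bar B_3\jump{\partial_BW}+(\gamma W_3+\kappa\Pi\mathcal C)e_3 .
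\end{aligned}
\end{equation}

\subsection{The flow on a unit time interval}
Let $s\ge2$. Let $\mathbb E^s$ be the space of pairs $Y=(\eta,\nabla q)$ with $\eta\in H^1(\HH^{2,s}\cap H^1_0)$, $\partial_t\eta\in\mathbb V^s$ and $\nabla q\in L^2\HH^{0,s}$. Consider maps between scales of spaces with norms $\|\cdot\|_{(s)}$. We call such a map \emph{tame} if, near zero, it is a power series $\sum_{j\ge2}F_j(Y,\dots,Y)$ whose multilinear terms satisfy
\[
\|F_j(Y_1,\dots,Y_j)\|_{(s)}\le C_s^j\sum_i\|Y_i\|_{(s)}\prod_{l\ne i}\|Y_l\|_{(2)} .
\]
On a small ball, a tame map satisfies $\|F(Y)\|_{(s)}\lesssim\|Y\|_{(2)}\|Y\|_{(s)}$, and its Lipschitz constant is at most a multiple of the radius.

\begin{lem}\label{tame}
The map $(\eta,v)\mapsto(W,Z)$ is tame on $(\HH^{2,s}\cap H^1_0)\times(\HH^{1,s}\cap H^1_0)$. The maps $Y\mapsto(W,Z)\in H^1\HH^{2,s}\times\mathbb V^s$ and $Y\mapsto(r,f,f_\Sigma)\in\mathbb F^s$ are tame on $\mathbb E^s$.
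\end{lem}
\begin{proof}
On $\R^2$ one has $|ab|_\sigma\lesssim\|a\|_{L^\infty}|b|_\sigma+|a|_\sigma\|b\|_{L^\infty}$ for $\sigma\ge0$, and $H^{3/2}\subset L^\infty$. By \eqref{basic}, $\sup_{x_3}|a(\cdot,x_3)|_{s+1/2}\lesssim\|a\|_{1,s}$. Applying the product estimate for each $x_3$, we find
\begin{equation}\label{prod}
\|ab\|_{j,s}\lesssim\|a\|_{1,2}\|b\|_{j,s}+\|a\|_{1,s}\|b\|_{j,2},\qquad j=0,1 .
\end{equation}
Lemma \ref{K}, \eqref{piola} and \eqref{prod} show that $W^0\in\HH^{2,s}$ is tame in $\eta\in\HH^{2,s}$. They also show that $Z\in\HH^{j,s}$ is tame in $(\eta,v)\in\HH^{2,s}\times\HH^{j,s}$ for $j=1,2$. By \eqref{curv}, $H-\Delta_\hh\eta_3$ is linear in $\nabla_\hh^2\eta$, with coefficients that are analytic in $\nabla_\hh\eta$ and vanish at zero. Since $\eta|_\Sigma\in H^{s+3/2}$ and $s-1/2\ge3/2$, the maps $\mathcal C\in H^{s-1/2}$, $R\in H^{s+3/2}$ and $\mathsf ER\in\HH^{2,s}$ are tame. This proves the first assertion.

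Leibniz' rule in $t$ gives the assertions for $W$ and $r$. The $L^2$ bound in Lemma \ref{K} and \eqref{prod} apply to
\[
\partial_tZ=\KK\big((\II-A^T)\partial_tv-\partial_tA^Tv\big),
\]
so $Z\in\mathbb V^s$ is tame. Then \eqref{prod} handles $f$, and the trace theorem handles the second line of $f_\Sigma$. Each term in the first line of $f_\Sigma$ is a product of at least two traces. At most one is a trace of $\nabla v$, which lies in $\mathbb T^s$. The others are traces of $\nabla\eta$, which lie in $H^1H^{s+1/2}\subset\mathbb T^s$. The difference quotient norm of $H^{1/4}$ and the embedding $H^1(0,1)\subset C^{1/2}$ give
\[
\|ab\|_{\mathbb T^s}\lesssim\|a\|_{H^1H^{5/2}}\|b\|_{\mathbb T^s}+\|a\|_{H^1H^{s+1/2}}\|b\|_{\mathbb T^2},
\]
which completes the proof.
\end{proof}

By Lemma \ref{tame} and the inverse function theorem, \eqref{chart} is invertible near zero. In view of \eqref{Hy}, it maps the small admissible pairs onto a neighbourhood of zero in $X^s$, and
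\begin{equation}\label{equiv}
\MM_s\simeq\|U\|_{X^s},\qquad\MM_2\simeq\|U\|_{X^2},\qquad\|\eta-y\|_{2,2}+\|v-u\|_{1,2}\lesssim\|U\|_{X^2}^2 .
\end{equation}

\begin{pro}\label{local}
If $\|U_0\|_{X^s}$ is small, the corresponding admissible data have a unique solution on $[0,1]$. For $\sigma\in\{2,s\}$ and $0\le t\le1$,
\begin{equation}\label{step}
\|Y\|_{\mathbb E^\sigma}\lesssim\|U_0\|_{X^\sigma},\qquad\|U(t)-\mathcal S(t)U_0\|_{X^\sigma}\lesssim\|U_0\|_{X^2}\|U_0\|_{X^\sigma}.
\end{equation}
\end{pro}
\begin{proof}
Given a small $Y\in\mathbb E^s$, solve \eqref{L} with data $U_0$ and sources \eqref{sources}, and put $\Phi(Y)=(y+W,\nabla p)$. Since $\partial_t(y+W)=u+Z$, we have $\Phi(Y)\in\mathbb E^s$. By Proposition \ref{maxreg} and Lemma \ref{tame}, $\Phi$ is a contraction on a fixed small ball, and
\[
\|\Phi(Y)\|_{\mathbb E^\sigma}\lesssim\|U_0\|_{X^\sigma}+\|Y\|_{\mathbb E^2}\|Y\|_{\mathbb E^\sigma}.
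\]
The fixed point solves \eqref{NL}. It has the prescribed data because \eqref{chart} is injective near zero. The last inequality gives the first bound in \eqref{step}. Proposition \ref{maxreg}, applied to $U-\mathcal S(\cdot)U_0$, gives the second.

Any other solution with the same data is small on a short interval $[0,\tau]$. Continue it from time $\tau$ by the solution just constructed. The result is a fixed point of $\Phi$ in the same ball, so the two solutions agree on $[0,\tau]$. The argument can be repeated at any later time up to which they agree, and uniqueness follows.
\end{proof}

Put $U_n=U(n)$. As long as $U_0,\dots,U_{n-1}$ are small in $X^s$, the solution exists on $[0,n]$ and
\begin{equation}\label{duhamel}
U_n=\mathcal S(n)U_0+\sum_{j=0}^{n-1}\mathcal S(n-1-j)\mathcal N_j,\qquad\|\mathcal N_j\|_{X^s}\lesssim\|U_j\|_{X^2}\|U_j\|_{X^s}.
\end{equation}

\subsection{Instability}
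Take $U_0=\varepsilon e^{-\Lambda n}U^n$, with $U^n$ from Section 3.3. Choose $C_1$, independent of $n$, such that $\|\mathcal S(j)U_0\|_{X^s}\le C_1\varepsilon e^{\Lambda(j-n)}$. Suppose that $\|U_i\|_{X^s}\le2C_1\varepsilon e^{\Lambda(i-n)}$ for all $i<j$, where $j\le n$. Then \eqref{duhamel} and Theorem \ref{T1} give
\[
\|U_j-\mathcal S(j)U_0\|_{X^s}\lesssim\varepsilon^2\sum_{i<j}e^{\Lambda(j-i)}e^{2\Lambda(i-n)}\lesssim\varepsilon^2e^{2\Lambda(j-n)} .
\]
For a small $\varepsilon$ independent of $n$, the induction therefore reaches $j=n$. By \eqref{packet} and \eqref{equiv}, both $|\eta_3(n)|_0$ and $\|v(n)\|_{0,0}$ are at least $c\varepsilon-C\varepsilon^2\ge c\varepsilon/2$.

By Lemma \ref{K}, \eqref{E} and the algebra property of $\bar H^{j-1}$, the map \eqref{chart} is also a local diffeomorphism of $(\bar H^j\cap H^1_0)^2$ for every $j\ge4$. So the data are $O(e^{-\Lambda n})$ in $\bar H^j$. This proves (1).

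\subsection{Stability}
Let $\theta=(s-2)/\nu>1$ and $L_n=\max_{j\le n}\big(\|U_j\|_{X^s}+(1+j)^\theta\|U_j\|_{X^2}\big)$. Then $\|\mathcal N_j\|_{X^s}\lesssim(1+j)^{-\theta}L_j^2$. In \eqref{duhamel} we use the boundedness of $\mathcal S$ for the $X^s$ norm, and \eqref{lindecay} for the $X^2$ norm. Since
\[
\sum_{j\ge0}(1+j)^{-\theta}<\infty,\qquad\sum_{j<n}(n-j)^{-\theta}(1+j)^{-\theta}\lesssim(1+n)^{-\theta},
\]
we obtain $L_n\le C\|U_0\|_{X^s}+CL_{n-1}^2$. For small data, induction gives a global solution with $L_n\le2C\|U_0\|_{X^s}$ for all $n$. Now \eqref{step} and \eqref{equiv} give \eqref{decay}. This proves (2).

\subsection{Optimality of the rate}
Let $\kappa=0$ and $\gamma=\gamma_c$, and suppose that \eqref{decay} holds with some exponent $\theta$. Apply it to the data $\varepsilon U_0$ and let $\varepsilon\to0$ in \eqref{duhamel}. We find
\[
\|\mathcal S(n)U_0\|_{X^2}\lesssim n^{-\theta}\|U_0\|_{X^s}\qquad\mbox{for all }U_0\in X^s .
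\]
Take $\xi_0\perp\bar B_\hh$ with $|\xi_0|^3=Mn$, and let $\psi$ be the profile in \eqref{trial} for $\xi_0$. Let $\hat U_0=(w,0)$ with $w=w_\xi[\psi]$ on a small symmetric neighbourhood of $\pm\xi_0$, and $\hat U_0=0$ elsewhere. By continuity, $\fb(w)\lesssim|\xi|^{-1}$ on this neighbourhood. The identity for $F_1$ in Section 4.2 gives
\[
\|y(n)-w\|_1^2\lesssim n\int_0^n\fa(u)\,\dd t\le n\,\fb(w)\lesssim M^{-1}\|w\|_1^2 .
\]
For a large fixed $M$ it follows that $\|y(n)\|_2\ge\jx\|y(n)\|_1\gtrsim\|w\|_2$. Hence $\|\mathcal S(n)U_0\|_{X^2}\gtrsim n^{-(s-2)/3}\|U_0\|_{X^s}$, and $\theta\le(s-2)/3$. This proves (3).\qed

\section{Proof of Theorem \ref{T3}}

In this section $\ell_\pm=1$, $\bar B=Be_3$, $\kappa>0$ and $\gamma=\gamma_c$. By \eqref{series}, $\Theta$ is positive, increasing and concave as a function of $|\xi|^2$. Hence
\[
\beta(\xi):=\fm(\xi)+\kappa|\xi|^2-\gamma\ge0
\]
has a positive second derivative with respect to $|\xi|^2$. It tends to infinity as $|\xi|\to0$ and as $|\xi|\to\infty$. So $\beta$ vanishes on a single circle $|\xi|=k$, and $\beta\gtrsim(|\xi|-k)^2$.

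Let $\psi=\psi_k$ be given by \eqref{explicit}. The function $\tau\mapsto B^2(\|\psi'\|_0^2+\tau^{-2}\|\psi''\|_0^2)+\kappa\tau^2-\gamma$ is nonnegative and vanishes at $\tau=k$. Therefore
\begin{equation}\label{crit}
B^2\|\psi''\|_0^2=\kappa k^4,\qquad\gamma-B^2\|\psi'\|_0^2=2\kappa k^2 .
\end{equation}
The first identity and \eqref{explicit} give $k^2\Theta(k)\le2B^2/\kappa$. Thus $k\to0$ as $\kappa/B^2\to\infty$.

The potential energy is
\[
\EE(\eta)=\frac{B^2}2\int_\Omega|\partial_3\eta|^2+\int_\Sigma\Big(\kappa(|N|-N_3)-\frac\gamma2\eta_3^2N_3\Big).
\]
It is analytic near zero in $\HH^{2,2}\cap H^1_0$. Integration by parts on $\Sigma$ gives
\[
\dd\EE(\eta)\phi=B^2\int_\Omega\partial_3\eta\cdot\partial_3\phi-\int_\Sigma(\gamma\eta_3+\kappa H)N\cdot\phi .
\]
If $\phi\in\HH^{1,1}\cap H^1_0$ and $\dv_A\phi=0$, a solution of \eqref{NL} therefore satisfies
\begin{equation}\label{virtual}
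\int_\Omega\varrho\partial_tv\cdot\phi+\frac12\int_\Omega\mu D_Av:D_A\phi+\dd\EE(\eta)\phi=0 .
\end{equation}
We shall construct arbitrarily small states of negative energy, and then show that such a state cannot come to rest while it remains small.

\subsection{Small data with negative energy}

\begin{pro}\label{negative}
Let $\kappa/B^2$ be sufficiently large. For all $s\ge2$ and $\delta>0$ there is an admissible pair $(\eta_0,0)$, equivariant under rotations about the $x_3$-axis, with $\MM_s\le\delta$ and $\EE(\eta_0)<0$.
\end{pro}
\begin{proof}
(i) \emph{Volume-preserving maps.} Let $y_\hh\in\R^2$, $r=|y_\hh|$ and $e_r=y_\hh/r$. Consider a small field $\varphi(r,x_3)e_r$ of bounded support that is smooth on each closed layer. Assume that $\varphi$ and $\varphi'$ are continuous at $x_3=0$ and vanish at $x_3=\pm1$. Put $h=\partial_r\varphi+\varphi/r$ and $J=1+h'$, and define $\eta$ by
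\[
x_\hh=(1+2\varphi'/r)^{1/2}\,y_\hh,\qquad\zeta(x_\hh,x_3)=(y_\hh,\ x_3+h).
\]
The maps $(y_\hh,x_3)\mapsto x$ and $(y_\hh,x_3)\mapsto\zeta$ both have Jacobian $J$. Hence $\det\nabla\zeta=1$, and $\eta\in H^1_0$. At fixed $x_\hh$ we have $\partial_3r=-\varphi''/J$, and the interface is the graph of $h(\cdot,0)$. Thus
\begin{equation}\label{Ephi}
\begin{aligned}
\EE={}&\frac{B^2}2\iint\Big[\frac{\varphi''^2}J+J\Big(h'-\frac{\varphi''\partial_rh}J\Big)^2\Big]\dd x_3\,\dd y_\hh\\
&+\int\Big[\kappa\big(\sqrt{1+(\partial_rh)^2}-1\big)-\frac\gamma2h^2\Big]_{x_3=0}\dd y_\hh .
\end{aligned}
\end{equation}

(ii) \emph{The choice of $\varphi$.} Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\vartheta=kr-\pi/4$ and $\omega=-\frac34x_3(1-|x_3|)^2$. For large $L$ and small $\alpha$ take $\varphi=\alpha\varphi_1+\alpha^2\varphi_2$, where
\[
\varphi_1=\sqrt{\frac\pi{2k}}\,\chi\Big(\frac rL\Big)\mathrm J_1(kr)\,\psi(x_3),\qquad
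\varphi_2=\chi\Big(\frac rL\Big)(1-\chi(r))\,\frac{\sin2\vartheta}{kr}\,\omega(x_3),
\]
and $\mathrm J_1$ is the Bessel function. The expression \eqref{Ephi} is unchanged when $\varphi(r,x_3)$ is replaced by $-\varphi(r,-x_3)$. Since $\psi$ is even and $\omega$ is odd, $\EE$ is even in $\alpha$. The field $\varphi_je_r$ and its derivatives are $O(\langle r\rangle^{-j/2})$ uniformly in $L$, and $\langle r\rangle^{-5/2}$ is integrable on $\R^2$. Hence, uniformly in $L$,
\[
\EE=\alpha^2\EE_2+\alpha^4\EE_4+O(|\alpha|^5).
\]

Let $\mathbf g=\varphi_1(\cdot,0)e_r$. By \eqref{crit},
\[
\EE_2=\frac\kappa2\,\|\nabla_\hh\dv_\hh\mathbf g+k^2\mathbf g\|^2_{L^2(\R^2)} .
\]
Bessel's equation says that $\nabla_\hh\dv_\hh+k^2$ annihilates $\mathrm J_1(kr)e_r$. So the function inside the norm is supported in $L\le r\le2L$ and is $O(L^{-3/2})$. This gives $\EE_2=O(1/L)$.

For $2\le r\le L$ we have $\varphi_1=k^{-1}r^{-1/2}(\sin\vartheta+O(1/r))\psi$, and this expansion may be differentiated. The density of $\EE_4$ with respect to $\dd y_\hh$ is there $r^{-2}\Gamma(\vartheta)+O(r^{-3})$. Here the trigonometric polynomial $\Gamma$ is the coefficient of $\alpha^4$ in the density of \eqref{Ephi} for the planar profile
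\[
\varphi=k^{-1}(\alpha\psi\sin\vartheta+\alpha^2\omega\sin2\vartheta),\qquad h=\alpha\psi\cos\vartheta+2\alpha^2\omega\cos2\vartheta .
\]
The regions $r\le2$ and $r\ge L$ contribute $O(1)$. If $\bar\Gamma$ is the mean of $\Gamma$, it follows that $\EE_4=2\pi\bar\Gamma\log L+O(1)$.

(iii) \emph{The sign of $\bar\Gamma$.} Let $\kappa/B^2\to\infty$, so that $k\to0$. By \eqref{explicit}, $\psi'\to-6x_3(1-x_3)$ in $C^1[0,1]$. For the planar profile, $h'$ and $\varphi''\partial_rh$ stay bounded. So the second bulk term in \eqref{Ephi} contributes $O(B^2)$ to $\bar\Gamma$. Since $\omega(0)=0$, the surface terms contribute $O(\kappa k^4)$, which is $O(B^2)$ by \eqref{crit}. Expanding $\varphi''^2/J$ and averaging in $\vartheta$, we get
\[
\frac{k^2\bar\Gamma}{B^2}=\int_0^1\Big(\frac12\omega''^2-\frac12\psi'\psi''\omega''+\frac18\psi'^2\psi''^2+\frac12\psi''^2\omega'\Big)\dd x_3+O(k^2).
\]
Term by term, the right side tends to
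\[
\frac98-\frac{27}{20}+\frac{27}{35}-\frac9{10}=-\frac{99}{280}.
\]
We fix $\kappa_*$ so that $\bar\Gamma<0$ whenever $\kappa\ge\kappa_*B^2$.

(iv) All derivatives of $\eta$ in the two layers are $O(\alpha\langle x_\hh\rangle^{-1/2})$, and they vanish for $|x_\hh|\ge2L$. So $\MM_s\le C_s\alpha L^{1/2}$. Put $\alpha=\delta/(C_sL^{1/2})$. Then
\[
\EE=\alpha^4\big(2\pi\bar\Gamma\log L+O(1+\delta^{-2})\big),
\]
which is negative for large $L$.
\end{proof}

\subsection{An inequality for states with negative energy}

\begin{pro}\label{virial}
There are $\varepsilon_1>0$ and an analytic map $\eta\mapsto\phi$, from a neighbourhood of zero in $\HH^{2,2}\cap H^1_0$ to $\HH^{1,1}\cap H^1_0$, with the following property. If $\|\eta\|_{2,30}\le\varepsilon_1$, $\det(\II+\nabla\eta)=1$, $\eta_3|_\Sigma$ is radial and $\EE(\eta)<0$, then
\[
\dv_A\phi=0\qquad\mbox{and}\qquad\dd\EE(\eta)\phi\le4\EE(\eta).
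\]
\end{pro}
\begin{proof}
(i) \emph{The nearly neutral part of $\eta$.} Let $\mathbb D=\{k/2\le|\xi|\le2k\}$. The minimizer $w=w_\xi[\psi_{|\xi|}]$ satisfies
\[
\fb(w,\phi)=\beta(\xi)\overline{\phi_3(0)}+(\pi_{|\xi|},\dv\phi)\qquad\mbox{for all }\phi\in H^1_0(I;\mathbb C^3).
\]
The horizontal components of this identity show that $\pi_{|\xi|}=B^2|\xi|^{-2}\psi_{|\xi|}'''$ on $I_\pm$. Define
\[
(\hat a,\hat P)=\mathbf 1_{\mathbb D}(\xi)\,\hat\eta_3(\xi,0)\,\big(w_\xi[\psi_{|\xi|}],\pi_{|\xi|}\big),\qquad z=\eta-a .
\]
Then $\dv a=0$. The component $a_3$ is even in $x_3$, while $a_\hh$ and $P$ are odd. For fields on $\Omega$, let $\fb$ denote the form integrated over $\xi$. We have
\begin{equation}\label{ba}
\fb(a,\phi)=\int_{\mathbb D}\beta\,\hat\eta_3(\xi,0)\overline{\hat\phi_3(\xi,0)}\,\dd\xi+\int_\Omega P\dv\phi .
\end{equation}
Put $Q=\fb(a)=\int_{\mathbb D}\beta|\hat\eta_3(\xi,0)|^2\dd\xi$. Then $Q\lesssim\varepsilon_1^2$.

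Let $m$ be the largest of the norms in $L^\infty_{x_3}(L^4\cap L^\infty)(\R^2)$ of $P$ and of the derivatives of $a$ of order at most two. Splitting $\mathbb D$ at $||\xi|-k|=Q^{1/2}$ and using the Cauchy--Schwarz inequality, we find $\int_{\mathbb D}|\hat\eta_3(\xi,0)|\dd\xi\lesssim Q^{1/4}$. The function $\hat\eta_3(\cdot,0)$ is radial, and the Fourier transform of a smooth density on a circle is $O(\langle x_\hh\rangle^{-1/2})$. Hence the functions that define $m$ are $O(Q^{1/4}\langle x_\hh\rangle^{-1/2})$. Their $L^p(\R^2)$ norms are thus $O(Q^{1/4})$ for each $p>4$, and their $L^2(\R^2)$ norms are bounded. By interpolation,
\begin{equation}\label{mQ}
m\le C_\theta Q^\theta\qquad\mbox{for every }0<\theta<1/4 .
\end{equation}

(ii) \emph{Weights.} Put $\varsigma=\max\{m,\|z\|_{1,2}^{1/2}\}$, which is small with $\varepsilon_1$. Give weight $1$ to $P$, $a$ and $\nabla a$, and weight $2$ to $z$ and $\nabla z$. Up to a constant, $\varsigma^2$ bounds $z$ and $\nabla_\hh z$ in $L^\infty_{x_3}H^{3/2}(\R^2)$, and $\partial_3z$ in $L^2_{x_3}H^2(\R^2)$. Consider a product of total weight $j$ with at most one factor $\partial_3z$. By H\"older's inequality, $(C\varsigma)^j$ bounds its $L^1(\Omega)$ norm if $j\ge4$, and its $\HH^{0,1}$ norm if $j\ge2$. The same holds in $L^1(\Sigma)$ and $L^2(\Sigma)$, respectively, for products without $\partial_3z$. Every monomial in $A$, $G$ and $\dv G$ contains at most one vertical derivative, so these bounds apply to all products below.

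Write $\EE(\eta)=\frac12\fb(\eta)+\int_\Sigma\mathsf n(\eta)$, where $\mathsf n$ is an analytic function of $(\eta_3,\nabla_\hh\eta)$ that vanishes to third order. We have $\hat z_3(\cdot,0)=0$ on $\mathbb D$ and $\dv z=\dv G(\eta)$. So \eqref{ba} gives
\begin{equation}\label{split}
\EE(\eta)=\tfrac12Q+\tfrac12\fb(z)+\mathcal T,\qquad\mathcal T:=\int_\Omega P\dv G(a+z)+\int_\Sigma\mathsf n(a+z).
\end{equation}
Let $\mathcal T_j$ be the part of $\mathcal T$ of weight $j\ge3$. Then $\mathcal T_3=0$. Indeed, $\dv G^{(2)}(a)$ is even in $x_3$ and $P$ is odd. Also $a_\hh=0$ on $\Sigma$, so $\mathsf n(a)$ has no cubic term. Every term of $\mathcal T_4$ has at least two factors of weight one. With Lemma \ref{K} we obtain
\begin{equation}\label{Tbound}
|\mathcal T|\lesssim m^2\varsigma^2+\varsigma^5,\qquad\|W^0\|_{1,1}\lesssim m^2+\varsigma^3 .
\end{equation}

(iii) \emph{The size of $z$.} For $\xi\in\mathbb D$ we have $\fb(\hat z)=B^2\|\hat z'\|_0^2$. For $\xi\notin\mathbb D$, $\beta$ has a positive lower bound, so $\fb(w)\gtrsim\|w'\|_0^2+\jx^2|w_3(0)|^2$ on $V_\xi$. We apply this to $w=\hat z-\hat W^0\in V_\xi$ and integrate in $\xi$. Since $\EE(\eta)<0$ implies $\fb(z)\le2|\mathcal T|$, we get from \eqref{Tbound}
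\[
\|\partial_3z\|_{0,0}^2\lesssim\fb(z)+C\|W^0\|_{1,1}^2\lesssim m^2\varsigma^2+\varsigma^5 .
\]
Poincar\'e's inequality, and interpolation with $\|\partial_3z\|_{0,30}\lesssim1$, give
\[
\|z\|_{1,2}\lesssim\|\partial_3z\|_{0,3}\lesssim\|\partial_3z\|_{0,0}^{9/10}.
\]
If $\varsigma>m$, these two estimates yield $\varsigma^{40/9}\lesssim m^2\varsigma^2+\varsigma^5$, and the last term can be absorbed. In either case $\varsigma\lesssim m^{9/11}$. By \eqref{mQ}, with $\theta$ close to $1/4$,
\begin{equation}\label{gain}
\varsigma^5\lesssim m^{45/11}\lesssim Q^{101/100}.
\end{equation}

(iv) \emph{The test field.} Put $\phi=a+2z+e$, where
\[
e=\KK\big(\dd G(\eta)(e+z)+G^{(3)}(\eta)\big).
\]
By \eqref{piola} and Lemma \ref{K}, the operator $\KK\,\dd G(\eta)$ has norm $O(\|\eta\|_{2,2})$ on $\HH^{1,1}\cap H^1_0$. So $e$ is defined by a Neumann series for all small $\eta$, and it is analytic in $\eta$. The terms $\dd G(\eta)z$ and $G^{(3)}(\eta)$ and their divergences have weight at least $3$. Hence $\|e\|_{1,1}\lesssim\varsigma^3$. Since $\dd G(\eta)\eta=2G(\eta)+G^{(3)}(\eta)$ and $\phi=\eta+z+e$,
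\[
\dv\phi=2\dv G(\eta)+\dv e=\dv\big(\dd G(\eta)\phi\big).
\]
By \eqref{piola} this means $\dv_A\phi=0$.

From \eqref{ba} we now obtain
\begin{align*}
\fb(a,\phi)&=Q+\int_\Omega P\dv\big(\dd G(\eta)\phi\big)+O(Q^{1/2}\varsigma^3),\\
\fb(z,\phi)&=\int_\Omega P\dv G(\eta)+2\fb(z)+O(\varsigma^5).
\end{align*}
The derivative $\dd\EE(\eta)\phi$ is the sum of these two expressions and $\int_\Sigma\dd\mathsf n(\eta)\phi$. In the integrals, $e$ and its first derivatives multiply products of weight at least $2$, so they contribute $O(\varsigma^5)$. The rest of the integrals is the derivative at $\tau=1$ of $\mathcal T$ evaluated at $(\tau P,\tau a,\tau^2z)$. This derivative is $\sum_jj\mathcal T_j=4\mathcal T+O(\varsigma^5)$. By \eqref{split} and \eqref{gain},
\[
\dd\EE(\eta)\phi=4\EE(\eta)-Q+O(Q^{1/2}\varsigma^3+\varsigma^5)=4\EE(\eta)-Q+O(Q^{101/100}).
\]
For small $\varepsilon_1$ the right side is at most $4\EE(\eta)$.
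\end{proof}

\subsection{Contradiction argument}
Choose $\varepsilon_0$ so small that Proposition \ref{local} with $s=30$ and Proposition \ref{virial} apply when $\MM_{30}\le\varepsilon_0$. Take the data from Proposition \ref{negative}, and suppose that $\MM_{30}(t)<\varepsilon_0$ as long as the solution exists. Then the solution is global. By uniqueness it is equivariant under rotations, so $\eta_3|_\Sigma$ is radial. Taking $\phi=v$ in \eqref{virtual} gives
\[
\frac12\int_\Omega\varrho|v(t)|^2+\EE(\eta(t))+\frac12\int_0^t\!\!\int_\Omega\mu|D_Av|^2=\EE(\eta_0)<0 .
\]
Thus $\EE(\eta(t))\le\EE(\eta_0)$. The energy is bounded below on the small ball, and $A$ is close to $\II$. So Korn's inequality gives $\int_0^\infty\|v\|_{1,0}^2\dd t<\infty$.

Let $\phi(t)$ be the field that Proposition \ref{virial} associates with $\eta(t)$. It satisfies $\|\phi\|_{1,1}\lesssim1$ and $\|\partial_t\phi\|_{0,0}\lesssim\|v\|_{2,2}$. By \eqref{step}, $\int_0^n\|v\|_{2,2}^2\dd t\lesssim n$. We integrate \eqref{virtual} over $(0,n)$ and use the Cauchy--Schwarz inequality:
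\[
4|\EE(\eta_0)|\,n\le\Big[\int_\Omega\varrho v\cdot\phi\Big]_0^n+\int_0^n\!\!\int_\Omega\Big(\frac\mu2D_Av:D_A\phi-\varrho v\cdot\partial_t\phi\Big)\lesssim1+\sqrt n .
\]
This is impossible for large $n$, and Theorem \ref{T3} is proved.\qed

\begin{thebibliography}{99}
\bibitem{Ch} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.
\bibitem{GS} Y. Guo, W. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995) 861--894.
\bibitem{GT1} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.
\bibitem{GT2} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, Arch. Ration. Mech. Anal. 207 (2013) 459--531.
\bibitem{JJW} F. Jiang, S. Jiang, Y. Wang, On the Rayleigh--Taylor instability for the incompressible viscous magnetohydrodynamic equations, Comm. Partial Differential Equations 39 (2014) 399--438; arXiv:1204.6402.
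\bibitem{JJZ} F. Jiang, S. Jiang, W. Zhan, Instability of the abstract Rayleigh--Taylor problem and applications, Math. Models Methods Appl. Sci. 30 (2020) 2299--2388; arXiv:1811.11610.
\bibitem{Le} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, Arch. Ration. Mech. Anal. 51 (1973) 371--386.
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. II, Springer, 1972.
\bibitem{LS} D. Lloyd, B. Sandstede, Localized radial solutions of the Swift--Hohenberg equation, Nonlinearity 22 (2009) 485--524.
\bibitem{PS} J. Pr\"uss, G. Simonett, On the Rayleigh--Taylor instability for the two-phase Navier--Stokes equations, Indiana Univ. Math. J. 59 (2010) 1853--1871.
\bibitem{So} V. A. Solonnikov, Solvability of the problem of evolution of an isolated volume of viscous incompressible capillary fluid, Zap. Nauchn. Sem. LOMI 140 (1984) 179--186.
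\bibitem{W12} Y. Wang, Critical magnetic number in the magnetohydrodynamic Rayleigh--Taylor instability, J. Math. Phys. 53 (2012) 073701; arXiv:1009.5422.
\bibitem{W19} Y. Wang, Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D, Arch. Ration. Mech. Anal. 231 (2019) 1675--1743; numbering as in arXiv:1602.02554.
\bibitem{WT} Y. Wang, I. Tice, The viscous surface-internal wave problem: nonlinear Rayleigh--Taylor instability, Comm. Partial Differential Equations 37 (2012) 1967--2028.
\end{thebibliography}
\end{document}
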